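# SPIN-½ XX CHAINS WITH ARBITRARY LATTICE DISTORTIONS: EXACT DIMERIZATION IN A FIELD AND A COMPLETE DEVIL'S STAIRCASE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the energy of the spin-Peierls XX chain with Dzyaloshinskii-Moriya interaction in a transverse field over all lattice distortions. The dimerized chain is proved to be a ground state up to a field equal to half its gap, and the constant ½ is optimal. For soft lattices we find exact ground states of periods 3, 4 and 5. Between the magnetizations 1/10 and 1/6 the magnetization curve is proved to be a complete devil's staircase, with ground states of arbitrarily long period.

---

A magnetic field competes with spin-Peierls dimerization, and in CuGeO₃ it eventually replaces the dimerized lattice by a modulated one [1]. The adiabatic spin-½ XX chain [2] is the simplest model in which one may hope to follow this process exactly. Derzhko, Richter and Zaburannyi [3] added a Dzyaloshinskii-Moriya (DM) coupling and computed the dimerization parameter and the critical field. They allowed only distortions of period 2 and left longer periods as an open problem.

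In zero field and without DM coupling, period 2 is exact. This is the theorem of Kennedy and Lieb [4], later extended to interacting chains [5] and to positive temperature [6]. In a field, a numerical study of sinusoidal distortions [7] found that the dimerized phase persists over a range of fields, whereas the trimerized phase does not. A chain with a special anharmonic elastic energy is exactly solvable [8]. Breaking its integrability was argued to produce a devil's staircase [9], and was seen numerically to produce pinned dimers and oligomers [10]. For the related Holstein chain there are numerical ground states [11] and rigorous constructions of local minima [12]. Staircases are also familiar from lattice gases, the Frenkel-Kontorova model and the Falicov-Kimball model [13, 14].

Our aim is to find global minimizers of the harmonic chain of [3] in a nonzero field, with no assumption on the distortion. We first extend the Kennedy-Lieb argument to a finite range of fields and to DM coupling. We then turn to soft lattices and prove the existence of a complete devil's staircase. To our knowledge this has not been proved before for the harmonic chain.

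We take an open chain of $N\to\infty$ spins ½ with the Hamiltonian

$$
H=\Omega\sum_n s_n^z+2\sum_n I_n(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y)+2\sum_nD_n(s_n^xs_{n+1}^y-s_n^ys_{n+1}^x)+\alpha\sum_n\delta_n^2 . \tag{1}
$$

Here $\Omega\ge0$, $I_n=I(1+\delta_n)$ and $D_n=D(1+\kappa\delta_n)$. The two cases of [3] are $\kappa=1$ and $\kappa=0$, and we put $\mathcal I=\sqrt{I^2+D^2}$. A ground state means a distortion that attains the minimal energy per site.

The Jordan-Wigner transformation gives a hopping matrix $T$ with entries $T_{n,n+1}=w+w'\delta_n$, where $w=I+iD$ and $w'=I+i\kappa D$. Its eigenvalues $\lambda_j$ are symmetric about zero and depend only on the moduli of these entries. The magnetic energy is

$$
-\frac12\sum_j\max(|\lambda_j|,\Omega)=-\frac{N\Omega}{2}-\sum_j(\lambda_j-\Omega)_+ . \tag{2}
$$

We begin with dimerization at fixed length, $\sum_n\delta_n=0$. Let $\delta^\star>0$ be a stationary point of the zero-field energy of the pattern $\delta_n=(-1)^n\delta$, as computed in [3]. Its gap is $\Delta=\big||w+w'\delta^\star|-|w-w'\delta^\star|\big|$.

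**(A)** *Suppose that*

$$
(I^2+\kappa^2D^2)^2\,\delta^{\star2}<(I^2+\kappa D^2)^2-(1-\kappa)^2I^2D^2 . \tag{3}
$$

*Then for $0\le\Omega\le\Delta/2$ the dimerized chain is a ground state among all distortions of fixed length. The constant ½ cannot be increased.*

For $\kappa=1$, condition (3) reads $\delta^\star<1$. It covers every stiffness $\alpha>\mathcal I/4$, and the range of fields is $\Omega\le\mathcal I\delta^\star$. For $\kappa=0$ it reads $\delta^{\star2}<1-D^2/I^2$.

To prove (A), take $N$ even and close the chain with a bond $\delta_N=0$. This changes the energy by $O(1)$. Define

$$
g(y)=-\sqrt y\quad(y\ge\Delta^2),\qquad g(y)=-\frac{\Delta^2+y}{2\Delta}\quad(0\le y<\Delta^2).
$$

This function is convex and $C^1$. For $\Omega\le\Delta/2$ it satisfies $g(y)\le-\max(\sqrt y,\Omega)$, with equality for $y\ge\Delta^2$.

Let $K$ be the square of the dimerized hopping matrix. As in [4], the key point is that $K$ is translation invariant:

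$$
K_{nn}=K_0=2|w|^2+2|w'|^2\delta^{\star2},\qquad K_{n,n+2}=K_2=w^2-w'^2\delta^{\star2}.
$$

Its spectrum $K_0+2|K_2|\cos q$ lies in $[\Delta^2,\infty)$. Klein's inequality, $\mathrm{Tr}\,g(T^2)\ge\mathrm{Tr}\,g(K)+\mathrm{Tr}\,g'(K)(T^2-K)$, therefore bounds the energy per site:

$$
\mathcal E-\mathcal E^\star\ge\alpha(X-\delta^{\star2})-\frac1{4N}\mathrm{Tr}\,K^{-1/2}(T^2-K).
$$

Here $\mathcal E^\star$ is the dimerized value, and $X$ and $Y$ will denote the site averages of $\delta_n^2$ and $\delta_n\delta_{n+1}$. We may assume $X$ bounded, since the magnetic energy grows only linearly with the distortion.

The site averages of $(T^2)_{nn}$ and $(T^2)_{n,n+2}$ are $2|w|^2+2|w'|^2X$ and $w^2+w'^2Y$. Let $A$ and $-B$ be the averages over $q$ of $(K_0+2|K_2|\cos q)^{-1/2}$ and of $\cos q\,(K_0+2|K_2|\cos q)^{-1/2}$. Then $B>0$. With $R=\mathrm{Re}(w'^2\overline{K_2})/|K_2|$ we obtain, as $N\to\infty$,

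$$
\mathcal E-\mathcal E^\star\ge\Big(\alpha-\tfrac12A|w'|^2\Big)(X-\delta^{\star2})+\tfrac12BR\,(Y+\delta^{\star2}).
$$

Stationarity of $\delta^\star$ is the equation $\alpha-\frac12A|w'|^2=\frac12BR$. Hence

$$
\mathcal E-\mathcal E^\star\ge\frac{BR}{4N}\sum_n(\delta_n+\delta_{n+1})^2-o(1). \tag{4}
$$

Condition (3) is equivalent to $R>0$, so the dimerized chain is a ground state. The optimality of ½ will follow from (B) below.

We now turn to longer periods. From here on $\kappa=1$ and $\delta_n\ge-1$. We work at constant pressure, adding $\mathcal P\sum_n\delta_n$ to (1), and return to fixed length at the end. Put

$$
t_n=\frac{2\alpha}{\mathcal I}(1+\delta_n),\qquad \rho=\frac{2\alpha-\mathcal P}{\mathcal I},\qquad \mu=\frac{2\alpha\Omega}{\mathcal I^2},\qquad m=\mu-\frac12 .
$$

In units of $\mathcal I^2/2\alpha$, and up to a term independent of the distortion, the energy is

$$
F(t)=\frac12\sum_nt_n^2-\rho\sum_nt_n-\sum_j(\lambda_j-\mu)_+ , \tag{5}
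$$

where $T$ now has the entries $t_n$. If $f(\mu)=\lim_N\min F/N$, the magnetization per site has modulus $\mathcal M=\frac12-\nu$ with $\nu=f'(\mu)$. At zero pressure, small $\rho$ means a soft lattice.

For small $\rho$ the chain will break into weakly linked monomers, dimers and trimers. We denote them by the letters 1, 2 and 3. Thus $\langle23\rangle$ is the periodic alternation of dimers and trimers.

**(B)** *There is $\rho_0>0$ such that the following holds for $0<\rho<\rho_0$.*

*(i) The magnetization has the following plateaus, whose edges are given up to $O(\rho^3)$.*

| Ground state | Period | $\mathcal M$ | Range of fields |
|---|---|---|---|
| $\langle2\rangle$ | 2 | 0 | $m<m_1$ |
| $\langle23\rangle$ | 5 | 1/10 | $m_1<m<m_2$ |
| $\langle3\rangle$ | 3 | 1/6 | $m_2<m<m_3$ |
| $\langle13\rangle$ | 4 | 1/4 | $m_3<m<m_4$ |
| $\langle1\rangle$ | 1 | 1/2 | $m>m_4$ |

$$
m_1=(3-2\sqrt2)\rho-\tfrac72\rho^2,\quad m_2=(3-2\sqrt2)\rho+\tfrac{29}6\rho^2,\quad m_3=\sqrt2\rho+\tfrac13\rho^2,\quad m_4=\sqrt2\rho+\rho^2 .
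$$

*The magnetization jumps directly from 1/4 to 1/2.*

*(ii) Between the plateaus 1/10 and 1/6 the magnetization is continuous. Write $\mathcal M=1/(6+4\omega)$ with $0<\omega<1$. A ground state is then obtained by placing*

$$
\lfloor\omega(i+1)+\phi\rfloor-\lfloor\omega i+\phi\rfloor
$$

*dimers between the $i$-th and the $(i+1)$-th trimer. Every rational $\omega=p/q$ in lowest terms gives a plateau with period $3q+2p$. Its width in $\mu$ lies between $c^q\rho^{q+2p-1}$ and $C^q\rho^{q+2p-1}$. These plateaus fill the interval between the plateaus 1/10 and 1/6 up to a set of measure zero.*

Here and below, $c$, $C$ and all error terms are uniform in the length of the chain and in the sequence of letters. Since $f$ is concave and $0\le\nu\le\frac12$, it is enough to treat $|m|\le2\rho$.

The proof has five steps. We expand the energy of a sequence of clusters, show that every minimizer is such a sequence, derive (i), determine the sign of the interaction at all distances, and derive (ii).

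*First, we expand the energy around decoupled clusters.* A dimer has one bond $r$. A trimer has the two bonds $r\sqrt{1/2-2\xi}$ and $r\sqrt{1/2+2\xi}$. Each has a single positive eigenvalue $r$. The sum of its bonds is $r\sigma$, where $\sigma=1$ for a dimer and

$$
\sigma(\xi)=\sqrt{1/2-2\xi}+\sqrt{1/2+2\xi}=\sqrt2\,(1-2\xi^2+\dots)
$$

for a trimer. Bonds between clusters are called links. In a *decoupled configuration* all links vanish and all $r=1$.

For $r=1$ the Green function at an end site of a cluster is the continued fraction

$$
G_a(z)=\cfrac{1}{z-\cfrac{2a}{z-\cfrac{1-2a}{z}}}=\frac{z^2-1+2a}{z(z^2-1)} . \tag{6}
$$

Here $a=0$ for a monomer, $a=\frac12$ for a dimer, and $a=\frac14\pm\xi$ at the right and left ends of a trimer.

Let $\Lambda(t)$ be the sum of the eigenvalues inside the circle $|z-1|=\frac12$, and let $P$ be the corresponding Riesz projector. In a fixed complex sup-norm neighbourhood of any decoupled configuration, $\Lambda$ is analytic and even in each link. Its derivatives $\partial\Lambda/\partial t_n=2P_{n,n+1}$ are uniformly bounded there. The change of $\Lambda$ is $-\frac1{2\pi i}\oint\log(\text{ratio of the determinants of }z-T)\,dz$. All residues below are at $z=1$ and follow from

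$$
G_aG_{a'}\,dz=\frac{(y+2a)(y+2a')}{2y^2(1+y)^{3/2}}\,dy,\qquad y=z^2-1 .
$$

For two clusters joined by a link $t$, the determinant ratio is $1-t^2G_aG_{a'}$. To leading order $\Lambda$ gains $t^2\,\mathrm{Res}\,G_aG_{a'}=(a+a'-3aa')t^2$. The stiffness of the link is therefore

$$
\Gamma(a,a')=1-2(a+a'-3aa')=(1-2a)(1-2a')+2aa' . \tag{7}
$$

It vanishes only between a dimer and a monomer.

For three clusters with links $t,t'$ we need the coefficient of $t^2t'^2$ in $\Lambda$. If the middle cluster is a monomer, the ratio is $1-(t^2G_a+t'^2G_{a'})/z$, and the coefficient is

$$
\mathrm{Res}\,\frac{G_aG_{a'}}{z^2}=a+a'-5aa'.
$$

If it is a dimer, the ratio is $[(z-t^2G_a)(z-t'^2G_{a'})-r^2]/(z^2-r^2)$. At $r=1$ the coefficient is

$$
\mathrm{Res}\,\frac{G_aG_{a'}}{(z^2-1)^2}=-\frac34+\frac{15}8(a+a')-\frac{35}8aa' .
$$

The coefficient of $t^2$ has the $r$-derivative $\mathrm{Res}\,2zG_a/(z^2-1)^2=-\frac12+\frac34a$, and $r$ has unit stiffness. Relaxing $r$ thus adds $(-\frac12+\frac34a)(-\frac12+\frac34a')$ to the energy gain. The total is

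$$
\gamma(a,a')=-\frac12+\frac32(a+a')-\frac{61}{16}aa' . \tag{8}
$$

A *word* is a finite sequence of letters in which 1 and 2 are never adjacent. Given a word, let $x$ collect the links and the variables $r-1$. For bookkeeping, replace $\rho$ on each link $e$ by an independent complex parameter $\rho_e$.

At $x=0$ and $\rho=\rho_e=0$ we have $\nabla_xF=0$ for all $\xi$. The Hessian in $x$ is diagonal there, with entries 1 and $\Gamma$. Fix a small $\eta$ such that $|\Gamma|\ge\frac15$ when all $|\xi_i|\le\eta$.

By Cauchy's estimates, the analytic implicit function theorem in $\ell^\infty$ applies with radii independent of the word. It gives a unique small solution $x$ of $\nabla_xF=0$ for $|\xi_i|<\eta$ and $|\rho|,|\rho_e|<\rho_1$. Let $U$ be the value of $F$ at this solution. It is analytic, bounded by $C$ times the length, and even in each $\rho_e$. It splits into a sum over the two halves of the word when some $\rho_e=0$.

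For the subword $V$ running from letter $i$ to letter $j$, define

$$
U_V=U(i..j)-U(i+1..j)-U(i..j-1)+U(i+1..j-1),
$$

with $U=0$ for empty words. Then $U=\sum_VU_V$, and $U_V$ vanishes whenever one of its $\rho_e$ does. Applying the Schwarz lemma in each $\rho_e^2$ and then setting $\rho_e=\rho$ gives

$$
|U_V|\le(C\rho^2)^{|V|-1}\qquad(|V|\ge2). \tag{9}
$$

The same bound holds for first and second derivatives in $\xi$ when all $|\xi_i|\le\eta/2$.

A link equals $\rho/\Gamma$ to leading order, with $\Gamma(a,\frac12)=a$ and $\Gamma(a,0)=1-2a$. The shortest terms are therefore

$$
\begin{aligned}
&U_1=0,\qquad U_2=\mu-\tfrac12(1+\rho)^2,\qquad U_3=\mu-\tfrac12\big(1+\rho\sigma(\xi)\big)^2,\\
&U_{\bullet\bullet}=-\frac{\rho^2}{2\Gamma(a,a')}+O(\rho^3),\qquad U_{\bullet2\bullet}=-\frac{\gamma(a,a')}{a^2a'^2}\,\rho^4+O(\rho^5),\\
&U_{\bullet1\bullet}=-\frac{a+a'-5aa'}{(1-2a)^2(1-2a')^2}\,\rho^4+O(\rho^5).
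\end{aligned} \tag{10}
$$

Here $a,a'$ belong to the inward-facing ends of the outer clusters, and the expansions may be differentiated in $\xi$.

The term $U_3$ has curvature of order $\rho$, while all other $\xi$-dependent terms are $O(\rho^2)$. Hence $U$ is strictly convex on $|\xi_i|\le\eta/2$, and its minimizer has all $\xi_i=O(\rho)$. We denote the minimum by $E(W)$, where $W$ is the word.

Cutting a word changes $E$ by $O(1)$. The estimates also apply to bi-infinite words, and by uniqueness a periodic word carries a periodic distortion.

*Second, we show that every global minimizer of $F$ is described by a word.* We can write $F(t)$ as the minimum over orthogonal projectors $P$ of $\frac12\sum t_n^2-\rho\sum t_n-\mathrm{Tr}\,P(T-\mu)$. We may allow all real $t_n$, since minimizers are automatically nonnegative. At a joint minimum,

$$
t_n=\rho+2P_{n,n+1},\qquad 0\le t_n\le1+\rho . \tag{11}
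$$

By (11), setting a bond to zero at fixed $P$ costs exactly $t_n^2/2$. Let $S$ be a segment joined to the rest by the bonds $t_-,t_+$, taken as zero at the ends of the chain. Let $F_S$ be the energy of the isolated segment. Minimality then gives, for every $t'$,

$$
F_S(t)\le F_S(t')+\tfrac12(t_-^2+t_+^2). \tag{12}
$$

We shall also use the identity

$$
F=\sum_{\lambda_j>0}\varphi(\lambda_j)-\rho\sum_nt_n,\qquad\varphi(\lambda)=\min\Big\{\tfrac12\lambda^2,\ \tfrac12(\lambda-1)^2+m\Big\}. \tag{13}
$$

On $[0,4]$ we have $\lambda^2(\lambda^2-1)^2\le C(\varphi(\lambda)+2\rho)$. For a segment of $\ell$ sites, (12) with $t'=0$ therefore yields

$$
\|T_S^3-T_S\|_{\rm HS}^2\le C_1(t_-^2+t_+^2+\rho\ell).
$$

Put $\zeta=(2C_1\rho)^{1/6}$ and cut all bonds with $t_n\le\zeta$. The matrix $T_S^3-T_S$ has the entries $t_nt_{n+1}t_{n+2}$, so each piece obeys $(\ell-3)\zeta^6\le C_1(2\zeta^2+\rho\ell)$. It follows that $\ell\le C\zeta^{-4}$ and $\|T_S^3-T_S\|\le C\zeta$. Restoring the cut bonds gives $\|T^3-T\|\le C\zeta$. In particular,

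$$
t_nt_{n+1}t_{n+2}=O(\zeta),\qquad t_n(t_{n-1}^2+t_n^2+t_{n+1}^2-1)=O(\zeta).
$$

Now set to zero all bonds smaller than a large constant times $\zeta^{1/3}$. The remaining runs contain at most two bonds, whose squares sum to $1+o(1)$ as $\rho\to0$. Normalizing them gives a decoupled configuration $t^0$ with $\|t-t^0\|_\infty=o(1)$.

Call a *defect* of $t^0$ either a trimer with $|\xi|>\eta/4$ or an adjacent monomer and dimer. Call a link *regular* if it neither touches such a trimer nor joins such a pair. On a regular link, $2P_{n,n+1}$ is odd in $t_n$ with derivative $1-\Gamma+o(1)$. Equation (11) then gives $t_n=O(\rho)$.

Cut all regular links, and suppose that a piece $S$ of $\ell$ sites contains a defect. Take a maximal disjoint family of defects in $S$. Every cluster of $S$ belongs to or is adjacent to a member of this family, so the family has at least $\ell/12$ members.

Replace each member by a symmetric trimer to obtain $t'$. The number of positive eigenvalues is the same as for $t^0$, while the sum of the bonds grows by at least $c\ell$. By (13),

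$$
F_S(t)-F_S(t')\ge(c-o(1))\rho\ell .
$$

This contradicts (12), in which $t_\pm=O(\rho)$. Hence there are no defects. The minimizer lies in the region of uniqueness found in the first step, and

$$
\min F=\min_WE(W), \tag{14}
$$

where the minimum runs over words with $N$ sites.

*Third, we derive the main plateaus.* At $\xi=0$, the links 22, 23, 33, 13 and 11 contribute $-\rho^2$ times $1,\ 2,\ \frac43,\ 1$ and $\frac12$, respectively. The graph of allowed neighbours has exactly five simple cycles. Up to $O(\rho^3)$, their energies per site are

$$
f_2=\frac{m-\rho-\frac32\rho^2}{2},\qquad f_{23}=\frac{2m-(1+\sqrt2)\rho-\frac{11}2\rho^2}{5},\qquad f_3=\frac{m-\sqrt2\rho-\frac73\rho^2}{3},
$$

$$
f_{13}=\frac{m-\sqrt2\rho-3\rho^2}{4},\qquad f_1=-\frac{\rho^2}{2}.
$$

The lower envelope of these five lines has its corners at $m_1,\dots,m_4$.

Deleting a cycle $Z$ of $\ell_Z$ sites from a word, as in $33\to3$ or $323\to3$, changes $E$ by $-\ell_Zf_Z+O(\rho^3)$. This follows from (9) and (10) by using the minimizer of each word as a trial state for the other, with $\xi=0$ on any extra trimer. For any number $\tilde f$, the deletion therefore lowers $E-\tilde fN$ whenever $f_Z-\tilde f\ge C\rho^3$.

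Suppose $m$ is at distance at least $C\rho^3$ from all four corners, with $C$ large. Let $\tilde f$ be the exact energy per site of the best of the five periodic words. Delete all other cycles. What remains is that periodic word, apart from boundedly many letters at the ends. Thus $E(W)\ge\tilde fN-O(1)$ for every $W$, which proves the table.

Near $m_4$, take $\tilde f=\min(f_{13},f_1)$ with exact values. The deletions leave isolated trimers separated by strings of monomers. Replace a string of $l\ge2$ monomers between two trimers by a single monomer.

By (10), $U_{313}=-3\rho^4$ and $U_{311}=U_{113}=-\rho^4$ up to $O(\rho^5)$. Terms made of three or more monomers alone vanish. Hence $E-\tilde fN$ changes by at most

$$
(l-1)\big(\tilde f+\tfrac12\rho^2\big)-\rho^4+O(\rho^5)<0 .
$$

Every word thus reduces to $\langle13\rangle$, with strings of monomers at its ends. So $f=\min(f_{13},f_1)$ exactly, and the magnetization jumps. This completes (i).

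*Fourth, we determine the sign of the interaction at all distances.* Let $|m-m_2|\le\rho^2$. Deleting the cycles 2, 1 and 13 leaves, apart from end letters, $n$ trimers separated by $d_k\in\{0,1\}$ dimers.

Encode such a word by integer heights with $h_{k+1}-h_k=d_k$, and write its energy as $E_n(h)$. Let $e_i$ be the unit vectors. Suppose $j\ge i+2$ and that $h$, $h+e_i$, $h+e_j$ are admissible. Define

$$
Q_{ij}(h)=E_n(h+e_i)+E_n(h+e_j)-E_n(h)-E_n(h+e_i+e_j).
$$

We claim that

$$
c^{\,j-i}\le\frac{Q_{ij}(h)}{\rho^{\,(j-i)+2(h_j-h_i)-1}}\le C^{\,j-i}. \tag{15}
$$

The mechanism is that the asymmetries $\xi$ are soft, with stiffness of order $\rho$, so they transmit the interaction more efficiently than any direct term.

The four words have the same trimers. Interpolate their four functions $U(\xi)$ bilinearly, with parameters $s,s'\in[0,1]$ for the moves at $i$ and $j$. Minimizing over $\xi$ and differentiating gives

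$$
Q_{ij}=\int_0^1\!\!\int_0^1\big(u\cdot y-\partial_s\partial_{s'}U\big)\,ds\,ds',\qquad \mathsf Hy=u' . \tag{16}
$$

Here $\mathsf H$ is the Hessian in $\xi$, $u=\nabla_\xi\partial_sU$ and $u'=\nabla_\xi\partial_{s'}U$. All are evaluated at the minimizer, where $\xi=O(\rho)$.

Put $i'=i+1$ and $j'=j-1$. The part of the word between trimers $i'$ and $j'$ is unaffected by the moves. Let $\epsilon_k=\rho^{2+2d_k}$ for $i'\le k<j'$, and $\epsilon_k=\rho^2$ otherwise. For $k\le l$ put $\epsilon(k,l)=\epsilon_k\cdots\epsilon_{l-1}$. Equations (9) and (10) give

$$
\begin{aligned}
&\mathsf H_{kk}=4\sqrt2\,\rho+O(\rho^2),\qquad|\mathsf H_{kl}|\le C^{l-k}\epsilon(k,l)\quad(k<l),\\
&\mathsf H_{k,k+1}=-\big(J_{d_k}+O(\rho)\big)\epsilon_k\quad(i'\le k<j').
\end{aligned} \tag{17}
$$

The facing ends of two consecutive trimers have $a=\frac14+\xi_k$ and $a'=\frac14-\xi_{k+1}$. At $a=a'=\frac14$ we therefore find

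$$
J_0=-\partial_a\partial_{a'}\frac1{2\Gamma}=\frac{64}3-\frac{128}{27}=\frac{448}{27},
$$

$$
J_1=-\partial_a\partial_{a'}\frac{\gamma}{a^2a'^2}=8192-6144+976=3024 .
$$

Both constants are positive.

At $a=\frac14$, the derivative $\partial_a(-1/2\Gamma)$ equals $8$ for a neighbouring dimer and $-\frac{16}9$ for a neighbouring trimer. The move at $j$ changes the right neighbour of trimer $j'$ from a trimer to a dimer. The move at $i$ changes the left neighbour of trimer $i'$ from a dimer to a trimer. Hence

$$
u_{i'},\ u'_{j'}=\tfrac{88}9\rho^2+O(\rho^3). \tag{18}
$$

A term $U_V$ survives the derivative in $s$ only if $V$ reaches to the left of trimer $i'$. It survives the derivative in $s'$ only if $V$ reaches to the right of trimer $j'$. Thus $\|u\|_1,\|u'\|_1\le C\rho^2$, and

$$
\begin{aligned}
&|u_k|\le C^{k-i'+1}\rho^2\epsilon(i',k)\quad(k\ge i'),\qquad|u'_k|\le C^{j'-k+1}\rho^2\epsilon(k,j')\quad(k\le j'),\\
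&|\partial_s\partial_{s'}U|\le C^{j'-i'+1}\rho^4\epsilon(i',j').
\end{aligned} \tag{19}
$$

Since $\mathsf H=4\sqrt2\rho+O(\rho^2)$ as an operator on $\ell^\infty$, we have $y_{j'}\ge c\rho$ and $\|y\|_\infty\le C\rho$. We now show by downward induction that

$$
y_k=\frac{J_{d_k}+O(\rho)}{4\sqrt2\,\rho}\,\epsilon_k\,y_{k+1}\qquad(i'\le k<j'). \tag{20}
$$

Let $i'-1\le k<j'$. As the induction hypothesis we use only that $y_l\ge J_0\epsilon_ly_{l+1}/(8\sqrt2\rho)$ for $k<l<j'$, so the constants do not grow from step to step. This hypothesis and the bound on $\|y\|_\infty$ give

$$
\epsilon(k+1,l)\,|y_l|\le(C\rho)^{l-k-1}y_{k+1}\qquad(l>k). \tag{21}
$$

Consider any row of $\mathsf Hy=u'$ with index at most $k$. By (17), (19) and (21), the source and the columns beyond $k+1$ together contribute $O(\rho\epsilon_ky_{k+1})$. Column $k+1$ contributes $O(\epsilon_ky_{k+1})$. The block with indices at most $k$ is diagonally dominant, so

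$$
\max_{l\le k}|y_l|\le C\epsilon_ky_{k+1}/\rho .
$$

For $k\ge i'$, row $k$ now reads

$$
\mathsf H_{kk}y_k=-\mathsf H_{k,k+1}y_{k+1}+O(\rho\epsilon_ky_{k+1}).
$$

This is (20), and for small $\rho$ it implies the hypothesis at $k$. For $k=i'-1$ we obtain $\max_{l<i'}|y_l|\le C\rho\,y_{i'}$.

Together with (18), (19) and (21), these bounds show that the integrand of (16) equals $(\frac{88}9+O(\rho))\rho^2y_{i'}$. Finally, $j'-i'=j-i-2$ and $h_{j'}-h_{i'}=h_j-h_i-1$. Iterating (20) proves (15).

*Fifth, we derive the staircase.* We use the convex extension of a submodular function, an idea due to Lovász and applied to regular sequences by Hajek [15]. For real $x_1,\dots,x_n$ with $0\le x_{k+1}-x_k\le1$, put

$$
\hat E_n(x)=\int_0^1E_n\big(\lfloor x_1+\phi\rfloor,\dots,\lfloor x_n+\phi\rfloor\big)\,d\phi .
$$

This function is continuous and piecewise linear. It agrees with $E_n$ at integer points and is unchanged when a constant is added to all $x_k$.

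The derivative $\partial_j\hat E_n$ is the increment of $E_n$ at the value of $\phi$ where $h_j$ rises. It changes only when some $x_j-x_i$ passes through an integer, because then two heights rise in the opposite order. In the interior of the domain this requires $|i-j|\ge2$. At such a passage $\partial_j\hat E_n$ increases by $Q_{ij}$ and $\partial_i\hat E_n$ decreases by $Q_{ij}$. By (15), $\hat E_n$ is convex.

Let $B_n(\omega)=\hat E_n(\omega,2\omega,\dots,n\omega)$. Cutting words gives $B_{n+n'}=B_n+B_{n'}+O(1)$. Hence $B_n=n\beta(\omega)+O(1)$ for a convex function $\beta$, uniformly in $\omega$.

Take any word with $n$ trimers and $\omega n$ isolated dimers. Its $n$ cyclic shifts have the same energy up to $O(1)$, and their average height is linear with slope $\omega$. Jensen's inequality gives

$$
E_n(h)\ge n\beta(\omega)-O(1). \tag{22}
$$

By the definition of $B_n$, the words in (ii) attain this bound per site.

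The function $B_n$ has corners only at rational points. As $\omega$ passes $p/q$, each pair $i<j$ with $j-i=lq$ changes its order exactly once, at a configuration with $h_j-h_i=lp$. The pair adds $(j-i)Q_{ij}$ to $B_n'$. By (15), for $n\ge2q$ the jump of $B_n'/n$ lies between $c^q\rho^{q+2p-1}$ and $C^q\rho^{q+2p-1}$.

These upper bounds are summable over all $p/q$. By dominated convergence, $\beta''$ is a purely atomic measure on $(0,1)$. It has an atom at every rational point, and the atoms obey the same bounds.

Per trimer there are $3+2\omega$ sites and $1+\omega$ eigenvalues above $\mu$. Thus $\nu=(1+\omega)/(3+2\omega)$ and $\beta=\beta_0(\omega)+\mu(1+\omega)$, where $\beta_0$ is independent of $\mu$. Equations (14) and (22) and the deletion argument give

$$
f(\mu)=\min_{1/3\le\nu\le2/5}\big[e(\nu)+\mu\nu\big],\qquad e(\nu)=\frac{\beta_0(\omega)}{3+2\omega}, \tag{23}
$$

for $|m-m_2|\le\rho^2$. By (i), the two ends of this window lie on the plateaus 1/10 and 1/6.

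Both $1/(3+2\omega)=1-2\nu$ and $\omega/(3+2\omega)=3\nu-1$ are affine in $\nu$. Therefore $e''$ is also purely atomic, with the atoms of $\beta''$ multiplied by $3+2\omega$.

The atoms are dense, so $e$ is strictly convex and the magnetization is continuous. Each atom is the width of a plateau. Since $e''$ has no other part, these widths add up to the length of the whole interval. This proves (ii).

We now return to the fixed-length chain of [3]. A periodic state in (B) does not change along its plateau. If its mean bond is $\bar t$, it is also a ground state at fixed length for $\alpha=\mathcal I\bar t/2$, throughout the same range of $\mu$. For the states in (ii),

$$
\frac{\alpha}{\mathcal I}=\frac{\sqrt2+\omega}{2(3+2\omega)}+O(\rho).
$$

Each of the periods $3q+2p$ therefore occurs in the original model, at a stiffness close to $0.24\,\mathcal I$.

Conversely, the minimal energy per site is a convex function of $\bar t$, as one sees by joining long pieces. A fixed-length ground state therefore minimizes (5) for some $\rho$, and for a dimerized state this $\rho$ is fixed by stationarity. The state $\langle2\rangle$ has gap $1+O(\rho)$ and ceases to be a ground state at $\mu=\frac12+O(\rho)$. Letting $\rho\to0$ shows that the constant ½ in (A) is optimal.

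In summary, the dimerization parameter obtained in [3] from a period-2 ansatz is exact among all distortions for fields up to half the gap, under condition (3). For soft lattices, the field then drives the chain through exact ground states of periods 5, 3 and 4 before a jump to saturation. A complete devil's staircase lies between the first two of these. In particular, the trimerized phase does occupy a finite range of fields, although this was not seen with the sinusoidal distortions and parameters of [7].

Several questions remain open. The constant $\rho_0$ has not been evaluated, and two windows of width $O(\rho^3)$, around $m_1$ and $m_3$, are not resolved. Completeness of the staircase is proved at constant pressure and for $\kappa=1$. For hard lattices, (A) gives only a lower bound on the critical field; the continuum theory of solitons [16] suggests the value $2\Delta/\pi$.
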